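\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\lmin}{\lambda_{\rm min}}
\newcommand{\geucl}{g_{\rm eucl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title[Mass endomorphism and spherical caps]{Mass endomorphism, spherical caps and the first Dirac eigenvalue in a conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g,\sigma)$ be a compact spin manifold of dimension $n\geq 2$ with invertible Dirac operator, conformally flat near a point $p$. Ammann, Humbert and Morel proved that if the mass endomorphism at $p$ has a positive eigenvalue, then the conformal infimum $\lmin^+$ of the normalized first positive Dirac eigenvalue is smaller than on the round sphere. We give a short proof which uses a single test spinor and no error estimates. A Killing spinor on a spherical cap is joined exactly to the Green function, and for the right size of the cap the only cross term vanishes by the mean value property. The proof also bounds $\lmin^+$ explicitly by the volume of this cap. The bound is sharp on real projective spaces.
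\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed manifold of dimension $n\geq 2$ with a metric $g$ and a spin structure $\sigma$, and let $D$ be its Dirac operator. We write $\lambda_1^+(g)$ and $\lambda_1^-(g)$ for the positive and the negative eigenvalue of $D$ closest to $0$, and we set
$$\lmin^\pm(M,[g],\sigma)=\inf_{\tilde g\in[g]}|\lambda_1^\pm(\tilde g)|\,\Vol(M,\tilde g)^{1/n}.$$
Both invariants are positive, and they are at most $\lmin^+(\mS^n)=\frac n2\,\omega_n^{1/n}$, where $\omega_n$ is the volume of the unit sphere $\mS^n$; see \cite{Am03,AGHM}. When the inequality
\begin{equation}\label{strict}
\lmin^\pm(M,[g],\sigma)<\frac n2\,\omega_n^{1/n}
\end{equation}
holds, the corresponding infimum is attained by a generalized metric \cite{Am09}. For $n\geq 3$ it also implies, through Hijazi's inequality \cite{Hi86,Hi91}, the strict inequality needed in the Yamabe problem. We refer to \cite{SX} and to the introduction of \cite{WZ} for recent accounts.

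Ammann, Humbert and Morel \cite{AHM} found a criterion for \eqref{strict} in terms of the constant term $\alpha_p$ of the Green function of $D$ at a point $p$, which they called the \emph{mass endomorphism}. Its definition is recalled in Section~\ref{sec.mass}.

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{AHM}}]\label{main}
Suppose that $\ker D=\{0\}$ and that $g$ is conformally flat near $p\in M$.
\begin{enumerate}
\item If $\alpha_p$ has a positive (resp.\ negative) eigenvalue, then \eqref{strict} holds for $\lmin^+$ (resp.\ for $\lmin^-$).
\item If $n\not\equiv 3 \bmod 4$ and $\alpha_p\neq 0$, then \eqref{strict} holds for both signs.
\end{enumerate}
\end{thm}

The original proof follows Schoen's work on the Yamabe problem \cite{Sch}. A Killing spinor concentrated at scale $\varepsilon$ is joined to the Green function by a cut-off on an annulus of radius $\varepsilon^{1/(n+1)}$. A conformally invariant quotient is then expanded, region by region, up to a relative error $o(\varepsilon^{n-1})$. Raulot \cite{Ra} adapted this method to manifolds with boundary.

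In this paper we show that neither the annulus nor the expansion is needed. The shorter argument gives a stronger result. Let $V(\theta)$ be the volume of a geodesic ball of radius $\theta$ in $\mS^n$, so that $V(\theta)<\omega_n$ for $\theta<\pi$.

\begin{thm}\label{cap}
Suppose that $\ker D=\{0\}$ and that $(M,g)$ contains a flat ball of radius $R$ centered at $p$. Let $m\neq 0$ be an eigenvalue of $\alpha_p$, and let $\pm$ be its sign. Then
\begin{equation}\label{bound}
\lmin^\pm(M,[g],\sigma)\leq \frac n2\,V(\theta)^{1/n},\qquad \theta=2\arccot\big(|m|R^{n-1}\big)<\pi .
\end{equation}
\end{thm}

\noindent On $\mR P^{4k+3}$ the caps approach a hemisphere, and in the limit \eqref{bound} becomes an equality; see Remark~\ref{rem.sharp}.

The idea is the following. Along the sphere $|x|=R$, the Euclidean form of a Killing spinor differs from a multiple of the Euclidean Green function by a \emph{constant} spinor. Hence, after adding a harmonic spinor $h$, it can be joined continuously to the Green function of $M$. The interaction of $h$ with the Killing spinor is a radial average of a harmonic function, and it vanishes when the scale of the Killing spinor equals $mR^n$. The inequality is strict simply because a cap has less volume than the whole sphere.

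The Killing spinor and its continuation by the Green function are taken from \cite{AHM}. Lemma~\ref{lem.var} is the elementary step behind Ammann's variational formula for $\lmin^+$ \cite{Am03,Am09}. Our test spinor $\psi$ is such that $D\psi$ is a sharply truncated bubble. Such truncations were used for scalar problems in integral form by Han and Zhu \cite{HZ}, who let the scale tend to $0$ and estimate the errors; see also Hang and Yang \cite{HY}. To our knowledge, the exact cancellation and the bound \eqref{bound} are new.

The core of the proof is Section~\ref{sec.est}. Section~\ref{sec.mass} contains known material, with proofs, so that no result of \cite{AHM} is used.

\section{The mass endomorphism}\label{sec.mass}

\subsection{Conventions and standard facts}

We write $\ip{\cdot}{\cdot}$ for the \emph{real part} of the Hermitian product on the spinor bundle $\Sigma M$. Clifford multiplication by a vector $X$ is skew-symmetric and satisfies $X\cdot X\cdot{}=-|X|^2$. A spinor field in the kernel of $D$ is called harmonic. We use the following standard facts \cite{Fr,Hit,LM}.

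\begin{enumerate}
\item[(a)] The operator $D$ is self-adjoint with domain $H^1$, and $L^2$ has an orthonormal basis of eigenspinors. The spectrum is discrete and unbounded in both directions. If $\ker D=\{0\}$, then $D$ is bijective on smooth spinors.
\item[(b)] If $\tilde g=w^2g$ with $w$ smooth and positive, the two spinor bundles can be identified isometrically in such a way that
$$\tilde D\big(w^{-\frac{n-1}2}\psi\big)=w^{-\frac{n+1}2}D\psi .$$
\item[(c)] On a smooth compact domain $\Omega$ with outer unit normal $\nu$,
$$\int_\Omega\big(\ip{D\psi}{\psi'}-\ip{\psi}{D\psi'}\big)=\int_{\partial\Omega}\ip{\nu\cdot\psi}{\psi'} .$$
\item[(d)] If $n\not\equiv3\bmod 4$, then $\Sigma M$ has a parallel real-linear automorphism $J$ which anticommutes with Clifford multiplication by vectors. It is the volume element for even $n$, and the real or quaternionic structure for $n\equiv1\bmod 4$ \cite[Section 1.7]{Fr}.
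\end{enumerate}

By a \emph{flat ball} of radius $R$ centered at $p$ we mean the image of $B=\{|x|\leq R\}\subset\mR^n$ under an isometric embedding of a neighborhood of $B$ into $(M,g)$ sending $0$ to $p$. We identify $B$ with its image, put $r=|x|$, and trivialize $\Sigma M$ near $B$ by parallel transport. Then $D=\sum_i e_i\cdot\partial_i$ and $D^2=-\Delta$, where $\Delta=\sum_i\partial_i^2$.

For $t\in\mR$ and a constant spinor $\psi_0$, set
$$\varphi_t=(t^2+r^2)^{-n/2}\,(t-x)\cdot\psi_0 .$$
Since $D(x\cdot\psi_0)=-n\psi_0$ and $x\cdot(t-x)=tx+r^2$, we have
\begin{equation}\label{model}
D\varphi_t=n\,(t^2+r^2)^{-\frac n2-1}\big(-tx-r^2+t^2+r^2\big)\cdot\psi_0=\frac{nt}{t^2+r^2}\,\varphi_t .
\end{equation}
For $t\neq0$ this is the stereographic image of a Killing spinor. For $t=0$ we get the spinor $\varphi_0=-r^{-n}x\cdot\psi_0$, which is harmonic away from the origin.

\subsection{Green function and mass endomorphism}

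Let $B$ be a flat ball centered at $p$, and let $\psi_0\in\Sigma_pM$. A \emph{Green spinor} for $\psi_0$ is a smooth harmonic spinor $\Gamma$ on $M\setminus\{p\}$ such that
\begin{equation}\label{green}
\Gamma=-\frac{x}{r^n}\cdot\psi_0+v\qquad\text{on }B\setminus\{p\},
\end{equation}
with $v$ smooth on $B$. Note that $Dv=0$ on $B$.

\begin{prop}\label{prop.green}
If $\ker D=\{0\}$, then each $\psi_0$ has exactly one Green spinor.
\end{prop}

\begin{proof}
Let $\eta$ be a smooth function supported in $B$ and equal to $1$ near $p$. Then $D(\eta\varphi_0)$ vanishes on a punctured neighborhood of $p$. By (a), its extension by zero at $p$ equals $D\zeta$ for a smooth spinor $\zeta$ on $M$. Take $\Gamma=\eta\varphi_0-\zeta$. Two Green spinors for $\psi_0$ differ by an element of $\ker D$.
\end{proof}

Applying (c) outside a small ball around $p$ gives $\int_M\ip{\Gamma}{D\psi}=\omega_{n-1}\ip{\psi_0}{\psi(p)}$ for all smooth $\psi$. Thus $\Gamma=\omega_{n-1}G_D(\cdot,p)\psi_0$, where $G_D$ is the Green function of $D$, and the next definition is that of \cite{AHM}.

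\begin{defn}
Let $\ker D=\{0\}$. The \emph{mass endomorphism} is the linear map $\alpha_p:\Sigma_pM\to\Sigma_pM$ given by $\alpha_p\psi_0=v(0)$, with $v$ as in \eqref{green}. If $g$ is only conformally flat near $p$, then $\alpha_p$ is computed in a conformal metric which is flat near $p$ and agrees with $g$ at $p$.
\end{defn}

\noindent Our arguments apply to every choice of this conformal metric.

\subsection{Symmetries}

The following proposition is not needed for Theorem~\ref{cap} or for the first part of Theorem~\ref{main}.

\begin{prop}\label{prop.sym}
The endomorphism $\alpha_p$ is self-adjoint. If $n\not\equiv3\bmod4$, its spectrum is symmetric about $0$.
\end{prop}

\begin{proof}
Let $\Gamma,\Gamma'$ be the Green spinors for $\psi_0,\psi_0'$, and put $\nu=x/r$. Then
$$\ip{\nu\cdot\Gamma}{\Gamma'}=-r^{2-2n}\ip{\psi_0}{\nu\cdot\psi_0'}+r^{1-n}\big(\ip{\psi_0}{v'}-\ip{v}{\psi_0'}\big)+\ip{\nu\cdot v}{v'}.$$
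By (c), applied outside $\{r<s\}$, the integral of the left side over $\{r=s\}$ is zero. The first term on the right is odd in $x$, and the last is bounded. Letting $s\to0$, we get $\ip{\psi_0}{\alpha_p\psi_0'}=\ip{\alpha_p\psi_0}{\psi_0'}$.

Now let $J$ be as in (d). The spinor $-J\Gamma$ is harmonic, and it equals $-r^{-n}x\cdot J\psi_0-Jv$ on $B\setminus\{p\}$. So it is the Green spinor for $J\psi_0$, and $\alpha_pJ=-J\alpha_p$.
\end{proof}

\subsection{An example}

\begin{example}[Real projective spaces]\label{ex.rp}
Let $M=\mR P^n$, $n\equiv3\bmod4$, with the round metric $g_0$ and either spin structure. The scalar curvature is positive, so $\ker D=\{0\}$. In stereographic coordinates on $\mS^n$ we have $g_0=\rho^2\geucl$ with $\rho=2/(1+r^2)$, and the antipodal map is $x\mapsto-x/r^2$. The open unit ball embeds in $M$. Hence, for each $R<1$, some $g\in[g_0]$ equals $\geucl$ near $\{r\leq R\}$. We claim that every eigenvalue of its mass endomorphism at the origin is $1$ or $-1$.

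Let $|\psi_0|=1$. Lift the Green spinor to the sphere and use (b) to view it as a harmonic spinor $\Gamma$ on $(\mR^n\setminus\{0\},\geucl)$. Its length in the round metric, $\rho^{-(n-1)/2}|\Gamma|$, is antipodally invariant. Since $\rho(-x/r^2)=r^2\rho(x)$, we obtain
$$|\Gamma(-x/r^2)|=r^{n-1}|\Gamma(x)|\longrightarrow1\qquad\text{as }x\to0 .$$
So $v=\Gamma-\varphi_0$ is harmonic on $\mR^n$, and $|v|\to1$ at infinity. By Liouville's theorem $v$ is constant. Thus $|\alpha_p\psi_0|=1$, and the claim follows as $\alpha_p$ is self-adjoint.
\end{example}

\section{The estimate}\label{sec.est}

In this section $D$ is allowed to have a kernel.

\begin{lem}\label{lem.var}
For every smooth function $w>0$, every Lipschitz spinor $\psi$ and either sign,
$$\lambda_1^\pm(w^2g)\int_M\ip{D\psi}{\psi}\,dv_g\leq\int_Mw^{-1}|D\psi|^2\,dv_g .$$
\end{lem}

\begin{proof}
Put $\lambda=\lambda_1^\pm(w^2g)$. Let $c_k$ be the coefficients of $w^{-(n-1)/2}\psi$ in an orthonormal eigenbasis for the metric $w^2g$, with eigenvalues $\mu_k$. By (b) and $dv_{w^2g}=w^n\,dv_g$, the right side minus the left side is $\sum_k\mu_k(\mu_k-\lambda)|c_k|^2$. Each term is nonnegative, because no $\mu_k$ lies strictly between $0$ and $\lambda$.
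\end{proof}

\begin{thm}\label{key}
Let $B$ be a flat ball of radius $R$ centered at $p$, and let $\Gamma$ be a Green spinor for a unit spinor $\psi_0$. With $v$ as in \eqref{green}, suppose that $m:=\ip{\psi_0}{v(0)}\neq0$, and let $\pm$ be the sign of $m$. Then \eqref{bound} holds.
\end{thm}

\begin{proof}
Set $t=mR^n$, and define near $B$
$$u=\frac{nt}{t^2+r^2},\qquad
\varphi=\Big(\frac{t^2+R^2}{t^2+r^2}\Big)^{n/2}(t-x)\cdot\psi_0,\qquad
h=R^nv-t\psi_0 .$$
Then $D\varphi=u\varphi$ by \eqref{model}, and $Dh=0$. Our choice of $t$ means that $\ip{\psi_0}{h(0)}=0$. On $\partial B$ we have $\varphi+h=-x\cdot\psi_0+R^nv=R^n\Gamma$. So the test spinor
$$\psi=\begin{cases}\varphi+h&\text{on }B,\\ R^n\Gamma&\text{on }M\setminus B\end{cases}$$
is Lipschitz, with $D\psi=u\varphi$ on $B$ and $D\psi=0$ elsewhere.

The function $F=\ip{(t-x)\cdot\psi_0}{h}$ vanishes at the origin. It is harmonic on $B$, since $\Delta h=-D^2h=0$ and therefore
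$$\Delta F=-2\sum_i\ip{e_i\cdot\psi_0}{\partial_ih}=2\ip{\psi_0}{Dh}=0 .$$
By the mean value property, $F$ has integral zero over each sphere in $B$ centered at the origin. As $\ip{u\varphi}{h}$ is a radial function times $F$, it has integral zero over $B$. Hence
\begin{equation}\label{exact}
\int_M\ip{D\psi}{\psi}=\int_Bu\,|\varphi|^2 .
\end{equation}

Let $w>0$ be any smooth function on $M$ with $w\geq|u|$ on $B$. Since $u$ has the sign of $m$, Lemma~\ref{lem.var} and \eqref{exact} give
$$|\lambda_1^\pm(w^2g)|\int_B|u|\,|\varphi|^2\leq\int_B\frac{u^2}{w}\,|\varphi|^2\leq\int_B|u|\,|\varphi|^2 .$$
Thus $|\lambda_1^\pm(w^2g)|\leq1$, and so $(\lmin^\pm)^n\leq\int_Mw^n$. The infimum of $\int_Mw^n$ over such $w$ is $\int_B|u|^n$: take $w=\chi|u|+\delta$ with $\delta\to0$, where $0\leq\chi\leq1$ is smooth, equal to $1$ on $B$, and supported in $\{r<R+\delta\}$. Therefore
$$\lmin^\pm(M,[g],\sigma)\leq\frac n2\left(\int_B\Big(\frac{2|t|}{t^2+r^2}\Big)^ndx\right)^{1/n}.$$
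Finally, $\big(\frac{2|t|}{t^2+r^2}\big)^2\geucl$ is the metric of $\mS^n$ in stereographic coordinates. In this metric $B$ is a geodesic ball of radius $2\arctan(R/|t|)=\theta$, so the last integral is $V(\theta)$.
\end{proof}

\begin{rem}
Theorem~\ref{key} also contains \cite[Theorem 3.1]{AHM}, whose hypothesis is the existence of a harmonic spinor with a pole. Up to a positive factor, the spinor considered there is $-\Gamma$, and its constant term is $-v(0)$.
\end{rem}

\section{Proofs of Theorems~\ref{main} and~\ref{cap}}

Let $\psi_0$ be a unit eigenvector of $\alpha_p$ for the eigenvalue $m$. It has a Green spinor by Proposition~\ref{prop.green}, and $\ip{\psi_0}{v(0)}=\ip{\psi_0}{\alpha_p\psi_0}=m$. So Theorem~\ref{key} gives Theorem~\ref{cap}.

For Theorem~\ref{main}, replace $g$ by the conformal metric used to define $\alpha_p$. This changes neither $\lmin^\pm$ nor, by (b), the condition $\ker D=\{0\}$. There is now a flat ball centered at $p$, and the first statement follows from Theorem~\ref{cap} because $V(\theta)<\omega_n$. If $n\not\equiv3\bmod4$ and $\alpha_p\neq0$, then $\alpha_p$ has eigenvalues of both signs by Proposition~\ref{prop.sym}. The second statement thus follows from the first. \qed

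\begin{rem}\label{rem.sharp}
In Example~\ref{ex.rp} we have $|m|=1$ for every $R<1$. As $R\to1$ the angle $\theta$ tends to $\pi/2$, and Theorem~\ref{cap} gives
$$\min(\lmin^+,\lmin^-)\leq\frac n2\Big(\frac{\omega_n}2\Big)^{1/n}\qquad\text{on }\mR P^{n},\quad n\equiv 3\bmod 4.$$
This is the exact value, as already noted in \cite{AHM}. Indeed, Hijazi's inequality \cite{Hi86,Hi91} states that $(\lmin^\pm)^2\geq\frac n{4(n-1)}Y$ for $n\geq3$, where $Y$ is the Yamabe constant. The round metric on $\mR P^n$ is Einstein and so realizes $Y$ \cite{Ob,LP}, which gives $Y=n(n-1)(\omega_n/2)^{2/n}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Am03} B. Ammann, \emph{A spin-conformal lower bound of the first positive Dirac eigenvalue}, Differential Geom. Appl. \textbf{18} (2003), 21--32.

\bibitem{Am09} B. Ammann, \emph{The smallest Dirac eigenvalue in a spin-conformal class and cmc immersions}, Comm. Anal. Geom. \textbf{17} (2009), 429--479.

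\bibitem{AGHM} B. Ammann, J.-F. Grosjean, E. Humbert and B. Morel, \emph{A spinorial analogue of Aubin's inequality}, Math. Z. \textbf{260} (2008), 127--151.

\bibitem{AHM} B. Ammann, E. Humbert and B. Morel, \emph{Mass endomorphism and spinorial Yamabe type problems on conformally flat manifolds}, Comm. Anal. Geom. \textbf{14} (2006), 163--182. Theorem numbers refer to arXiv:math/0503299.

\bibitem{Fr} T. Friedrich, \emph{Dirac operators in Riemannian geometry}, Graduate Studies in Mathematics 25, Amer. Math. Soc., 2000.

\bibitem{HZ} Y. Han and M. Zhu, \emph{Hardy--Littlewood--Sobolev inequalities on compact Riemannian manifolds and applications}, arXiv:1502.02097.

\bibitem{HY} F. Hang and P. Yang, \emph{$Q$-curvature on a class of manifolds with dimension at least $5$}, Comm. Pure Appl. Math. \textbf{69} (2016), 1452--1491.

\bibitem{Hi86} O. Hijazi, \emph{A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors}, Comm. Math. Phys. \textbf{104} (1986), 151--162.

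\bibitem{Hi91} O. Hijazi, \emph{Premi\`ere valeur propre de l'op\'erateur de Dirac et nombre de Yamabe}, C. R. Acad. Sci. Paris S\'er. I \textbf{313} (1991), 865--868.

\bibitem{Hit} N. Hitchin, \emph{Harmonic spinors}, Adv. Math. \textbf{14} (1974), 1--55.

\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem{LP} J. M. Lee and T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. \textbf{17} (1987), 37--91.

\bibitem{Ob} M. Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. \textbf{6} (1971), 247--258.

\bibitem{Ra} S. Raulot, \emph{Green functions for the Dirac operator under local boundary conditions and applications}, arXiv:math/0703197.

\bibitem{Sch} R. Schoen, \emph{Conformal deformation of a Riemannian metric to constant scalar curvature}, J. Differential Geom. \textbf{20} (1984), 479--495.

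\bibitem{SX} Y. Sire and T. Xu, \emph{On the B\"ar--Hijazi--Lott invariant for the Dirac operator and a spinorial proof of the Yamabe problem}, arXiv:2112.03640.

\bibitem{WZ} G. Wang and M. Zhang, \emph{The curl--Yamabe problem}, arXiv:2609.13998.

\end{thebibliography}

\end{document}
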